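# De Bruijn sequences of minimum discrepancy from $n+1$ counters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Álvarez, Becher, Mereb, Pajor and Soto constructed de Bruijn sequences of order $n$ with discrepancy $n$ over two letters, and at most $n+1$ over any alphabet, using $O(n)$ memory and $O(n)$ time per letter. We give a short, self-contained proof of their full theorem. Our sequence is printed by $n+1$ cyclic counters, each of which contributes at most $1$ to the discrepancy. One induction shows that every word of length $n$ is printed exactly once.

## 1. Introduction

A *de Bruijn sequence* of order $n$ over $k$ letters is a circular word of length $k^n$ that contains every word of length $n$ exactly once. Let $|u|_a$ be the number of occurrences of the letter $a$ in $u$. The *discrepancy* of a circular word is the maximum of $|u|_a-|u|_b$ over all its substrings $u$ and all letters $a,b$. A de Bruijn sequence contains $n$ consecutive equal letters, so its discrepancy is at least $n$.

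Cooper and Heitsch [3] showed that the lexicographically least binary de Bruijn sequence has discrepancy $\Theta(2^n\log n/n)$. Gabric and Sawada [5] proved that two binary constructions have discrepancy at most $2n$, and observed that a construction of Huang [7] does slightly better than these in experiments. The best known result is due to Álvarez, Becher, Mereb, Pajor and Soto [1, Theorem 1].

> **Theorem.** There is an algorithm that, given $n\ge1$ and $k\ge2$, prints a de Bruijn sequence of order $n$ over $k$ letters whose discrepancy is exactly $n$ if $k=2$, and at most $n+1$ if $k>2$. It uses $O(n)$ memory and $O(n)$ time for each letter.

A letter or an index occupies one memory cell, and an operation on cells takes unit time. The bounds hold in the worst case, with constants independent of $k$.

**What is new.** The contribution of this note is a simpler proof. The only earlier proof I know, that of [1], uses fourteen lemmas and two auxiliary theorems. It labels each word by a depth in a tree of cycles, defines a "valid subgraph" of the de Bruijn graph, and bounds discrepancy through partial sums of histograms. We replace the label by a *spare letter* that can be exchanged with a letter of the word. This has three consequences.

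1. The word and the spare are $n+1$ counters, and both discrepancy bounds follow in a few lines. This replaces the histogram calculus (Lemmas 1–8 and Theorems 2–3 of [1]).
2. We join cycles of pairs (word, spare) instead of cycles of words. The joins are then automatically disjoint transpositions. One induction replaces the separate proofs that the successor rule is well defined, bijective, transitive and valid (Lemmas 9–12 of [1]).
3. A join may change a letter by any amount. We can therefore connect the cycles just by lengthening a run of equal letters, in place of the explicit tree of Lemma 14 of [1].

**What is borrowed.** The maps $\rho$ and $\Delta$ below appear in [1], up to conventions, and the binary $\rho$ is the register used by Huang [7]. Our exchange move reinterprets the valid arcs of [1]. As in [1], the binary bound uses the fact that $0^n$ and $1^n$ share an orbit. Cycle joining is classical; see [6], and see [8] for joining at the last letter of a least representative. No result from these papers is assumed.

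## 2. The algorithm

For $n=1$, print $0,1,\dots,k-1$. From now on let $n\ge2$.

The letters are the residues modulo $k$, ordered $0<1<\dots<k-1$, and words are compared lexicographically. A *translate* of a word is obtained by adding the same residue to every letter. A word is *constant* if all its letters are equal. For $w=w_1\cdots w_n$ put

$$
\rho(w)=w_2\cdots w_n\,(w_1+1),\qquad
\Delta(w)=(w_2-w_1,\ \dots,\ w_n-w_{n-1},\ w_1+1-w_n).
$$

The map $\rho$ permutes the words of length $n$. We call its cycles *orbits*. A word $w$ is a *leader* if it is not constant and no rotation of $\Delta(w)$ is smaller than $\Delta(w)$.

A *state* is a pair $(w,s)$ consisting of a word $w$ of length $n$ and a letter $s$, the *spare*. Write a leader as $vb$, where $b$ is its last letter. Its *switch* is the pair of states

$$
\{(vb,\,a),\ (va,\,b)\},\qquad\text{where } a=v_1+1. \tag{1}
$$

Each of these states becomes the other when the last letter is exchanged with the spare. Either state determines $v$, hence $a$, hence $b$. So **different leaders have disjoint switches**.

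```
(w, s) ← (0…0, 0)
repeat
    print the first letter of w
    w ← ρ(w)
    if (w, s) lies in a switch, exchange the last letter of w with s
until w = 0…0
```

**Example.** For $k=3$ and $n=2$ the leaders are $02$, $10$ and $21$. Write $w|s$ for a state and $\Rightarrow$ for a pass of the loop that makes an exchange. The run is

$$
00|0\to01|0\to11|0\Rightarrow10|2\to02|2\to21|2\Rightarrow12|0\to22|0\to20|0\to00|0,
$$

and it prints $001102122$.

## 3. The proof

**Lemma 1.** *The orbits can be listed as $O_0,\dots,O_m$ so that:*

*(a) $O_0$ contains all constant words and no leader. For $j\ge1$, the leaders in $O_j$ are the $k$ translates of one word.*

*(b) If $vb\in O_j$ is a leader and $a=v_1+1$, then $va\in O_p$ for some $p<j$.*

*Proof.* Three facts follow directly from the definitions:

- $\rho^n$ adds $1$ to every letter, so each orbit is closed under translation.
- $\Delta(\rho(w))$ is $\Delta(w)$ rotated by one place.
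- Two words have the same $\Delta$ exactly when they are translates.

Thus the values of $\Delta$ on an orbit are the rotations of a single word, and the least value is attained by exactly the $k$ translates of one word. List the orbits in increasing order of this least value.

If $w$ begins with a run of exactly $r$ equal letters, then $\Delta(w)$ begins with exactly $r-1$ zeros. So a longer initial run gives a smaller $\Delta$. In particular, the constant words have the smallest $\Delta$ of all, which proves (a).

For (b), the word $v_1v$ has a longer initial run than $vb$, because $vb$ is not constant. Hence $\Delta(v_1v)<\Delta(vb)$. Since $\Delta(vb)$ is the least value on $O_j$, the word $v_1v$ lies in an earlier orbit. So does $\rho(v_1v)=va$. ∎

Let $F_j$ be the map on states given by one pass of the loop when only the switches of leaders in $O_1,\dots,O_j$ are used. Then $F_0(w,s)=(\rho(w),s)$ is a permutation, and its cycles are the sets $O_i\times\{s\}$. Since switches are disjoint, $F_j$ is $F_{j-1}$ followed by $k$ disjoint transpositions, one for each leader in $O_j$. The algorithm iterates $F_m$.

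Recall that if $x$ and $y$ lie in different cycles of a permutation, then following the permutation by the transposition $(x\ y)$ merges those two cycles. Indeed, the new cycle goes from $x$ around the first, is diverted to $y$, goes around the second, and is diverted back to $x$.

**Lemma 2.** *There are letters $s_0=0,s_1,\dots,s_m$ such that, for every $j$, the set*

$$
C_j=\bigcup_{i\le j}\bigl(O_i\times\{s_i\}\bigr)
$$

*is a single cycle of $F_j$.*

*Proof.* The case $j=0$ is clear. Let $j\ge1$, and suppose that $C_{j-1}$ is a cycle of $F_{j-1}$. Take a leader $vb\in O_j$, with $a$ and $p<j$ as in Lemma 1(b).

By Lemma 1(a), the $k$ new switches are obtained by adding a residue $c$ to every letter in (1), including the spares. Orbits are closed under translation, so the switch given by $c$ has one state in each of

$$
O_j\times\{a+c\}\qquad\text{and}\qquad O_p\times\{b+c\}.
$$

Choose the unique $c$ with $b+c=s_p$, and put $s_j=a+c$.

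By Lemma 1(b), the earlier switches involve only earlier orbits, so $O_j\times\{s_j\}$ is still a cycle of $F_{j-1}$. The chosen switch has one state in this cycle and one in $C_{j-1}$, so it merges them. The other $k-1$ new switches meet neither cycle, since their spares differ from $s_j$ on $O_j$ and from $s_p$ on $O_p$. Hence $C_j$ is a cycle of $F_j$. ∎

### Proof of the theorem

**The output is a de Bruijn sequence.** The cycle $C_m$ contains the initial state and has exactly one state for each word $w$. So the algorithm meets every word once, and stops in its initial state after $k^n$ passes. To read the output circularly, let the loop continue periodically. Each pass prints the first letter of $w$, removes it, and appends a letter. Hence $w$ always consists of the next $n$ letters to be printed, and every word of length $n$ occurs exactly once in the circular output.

**The discrepancy is at most $n+1$.** Put each of the letters $w_1,\dots,w_n,s$ on its own movable counter. A pass prints the value of one counter, adds $1$ to that counter, and rearranges the counters.

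A substring $u$ of the circular output is printed during a stretch of consecutive passes. In that stretch, each counter prints consecutive residues $c,c+1,c+2,\dots$, so it prints any letter at most once more often than any other. Summing over the $n+1$ counters gives

$$
|u|_a-|u|_b\le n+1\qquad\text{for all letters } a,b.
$$

**For $k=2$ the discrepancy is $n$.** Let $h$ be the number of counters showing $1$. A pass that prints $0$ raises $h$ by one, and a pass that prints $1$ lowers it by one. So $|u|_0-|u|_1$ is the change in $h$ while $u$ is printed.

The word $1^n$ lies in $O_0$, so in $C_m$ it occurs only with the spare $s_0=0$. Thus $0\le h\le n$ throughout, and the discrepancy is at most $n$. The substring $0^n$ gives equality.

**Time and memory.** Between passes we store only $n+1$ letters. By (1), the state $(w,s)$ lies in a switch exactly when

- $s=w_1+1$ and $w$ is a leader, or
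- $w_n=w_1+1$ and $w_1\cdots w_{n-1}s$ is a leader.

To recognize a leader, check that the word is not constant, compute its $\Delta$, and test whether this is least among its rotations. The last test is a standard one that takes $O(n)$ time and memory [2, 4]. It is also used in [1], and is proved in the appendix. Each pass therefore takes $O(n)$ time and memory. ∎

## Appendix: the standard least-rotation test

For completeness, here is a version of the test, in the style of Duval [4]. Let $\delta$ have length $n$, and let $\delta^{(i)}$ be its left rotation by $i$ places, read in place using indices modulo $n$.

Start with $j=1$. We maintain the invariant that $\delta^{(i)}\ge\delta$ for all $0\le i<j$. While $j<n$, compare $\delta^{(j)}$ with $\delta$ from the left, stopping at the first mismatch.

- If $\delta^{(j)}<\delta$, reject.
- If $\delta^{(j)}=\delta$, accept. Every rotation then equals some $\delta^{(i)}$ with $0\le i<j$.
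- If $\delta^{(j)}>\delta$, let the first mismatch be at the $\ell$-th letter. That same mismatch shows that $\delta^{(j+i)}>\delta^{(i)}$ for $0\le i<\ell$. By induction on $i$, all these rotations are at least $\delta$. Replace $j$ by $j+\ell$.

Accept when $j\ge n$. Every round except possibly the last increases $j$ by the number of letter comparisons it makes, and the last makes at most $n$. So there are fewer than $2n$ letter comparisons in all.
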